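\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\spa}{sp}
\DeclareMathOperator{\leak}{leak}

\title{Streaming Edge Coloring with $\Delta+1$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vizing's theorem says that the edges of a simple graph of maximum degree $\Delta$ can be properly colored with $\Delta+1$ colors. We ask whether a {\em streaming} algorithm can find such a coloring. The edges of an $n$-vertex graph are read in adversarial order, the colors go to a write-only output, and the memory should be much smaller than $n\Delta$. Earlier algorithms use $O(\Delta)$ colors in one pass and $\Ot(n\sqrt{\Delta})$ space.\footnote{The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$.}

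We show that a few more passes give Vizing's bound exactly. Our randomized polynomial-time algorithm prints a $(\Delta+1)$ edge coloring in three passes and $\Ot(n\Delta^{2/3})$ space, or in $O(\log\log\Delta)$ passes and $\Ot(n\sqrt{\Delta})$ space. On bipartite graphs it uses exactly $\Delta$ colors and one pass fewer.
\end{abstract}

\section{Introduction}

An edge coloring partitions the edges of a graph into matchings. A graph of maximum degree $\Delta$ needs at least $\Delta$ colors. K\H{o}nig proved that $\Delta$ colors suffice for bipartite graphs, and Vizing proved that $\Delta+1$ suffice for all simple graphs. With random access to the graph, Vizing's bound can now be reached in near-linear time \cite{ABB}.

We consider graphs that do not fit in memory and can only be scanned. The coloring does not fit either, so the algorithm prints colors as it goes and can neither read nor revise them. This rules out the usual proofs of both theorems, which repeatedly recolor alternating paths.

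\paragraph{Prior works:} Behnezhad et al.\ \cite{BDH} introduced streaming edge coloring and obtained $O(\Delta^2)$ colors in $\Ot(n)$ space. Trade-offs between colors and space followed in \cite{CL,ASZ}. Saneian and Behnezhad \cite{SB}, whose paper is our starting point, and independently Ghosh and Stoeckl \cite{GS}, were the first to reach $O(\Delta)$ colors in sublinear space, namely $\Ot(n\sqrt\Delta)$. For near-linear space, the palette was reduced to about $\Delta^{1.5}$ in \cite{SB,CMZ} and to about $\Delta^{4/3+\eps}$ in \cite{CCZ}. All these algorithms take one pass, and all lose at least a constant factor in the number of colors. For randomly ordered streams, $(1+o(1))\Delta$ colors suffice \cite{CL}. This leads to the following question.
\begin{quote}
{\em Can Vizing's bound itself be reached with few passes and polynomially less space than $n\Delta$?}
\end{quote}

\paragraph{Our contribution:} We show that it can. For an integer $2\le p\le\log n$, let
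$$\alpha=\frac12+\frac1{2^{p+1}-2}.$$

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that makes $p+1$ passes over an arbitrarily ordered simple graph, uses $\Ot(n\Delta^{\alpha})$ space, and prints a $(\Delta+1)$ edge coloring with probability at least $1-1/n$.
\end{theorem}
\end{tcolorbox}

The two ends of this trade-off are as follows.

\begin{tcolorbox}
\begin{corollary}\label{cor:main}
A $(\Delta+1)$ edge coloring can be printed in three passes and $\Ot(n\Delta^{2/3})$ space, and also in $O(\log\log\Delta)$ passes and $\Ot(n\sqrt\Delta)$ space.
\end{corollary}
\end{tcolorbox}

Thus the space that gave $O(\Delta)$ colors in \cite{SB,GS} is enough for $\Delta+1$ colors, at the price of additional passes. On the way we obtain K\H{o}nig's bound.

\begin{tcolorbox}
\begin{theorem}\label{thm:bip}
For simple bipartite graphs, Theorem~\ref{thm:main} holds with $\Delta$ colors and $p$ passes.
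\end{theorem}
\end{tcolorbox}

The logarithmic factors and the running time are large, and we have not tried to optimize them. We do not know whether few passes suffice with space well below $n\sqrt\Delta$.

\subsection{Further Related Work}

Chang, Mishra, Nguyen and Salim \cite{CMNS} studied the setting in which two parties share the edges and each must color its own. They obtained $2\Delta-1$ colors with $O(n)$ bits of communication and asked about $\Delta+1$ colors. The palette was later reduced to $(1+\eps)\Delta$ in \cite{CDN}. Corollary~\ref{cor:main} gives $\Delta+1$ colors with $\Ot(n\sqrt\Delta)$ bits. The parties simulate our algorithm by exchanging its memory, and they send back the colors of the edges that were in memory at an exchange.

The recent parallel algorithm of \cite{RNC} also pads the graph to a regular one, removes complete color classes while controlling odd cuts, and treats nearly tight odd sets separately. We borrow that last separation. Finishing with K\H{o}nig's theorem on a bipartite remainder is a standard device for dense graphs \cite{PR}, and we detect near-cliques by sampling as in \cite{ACK}. Our rounding step adapts swap rounding \cite{CVZ}, and we analyze it with concave estimators in the manner of Harvey and Olver \cite{HO}. Uniformly random induced subgraphs of expanders are known to expand \cite{FHMV}; we need a version for a strongly dependent sample. The remaining standard tools are cited where they are used.

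\subsection{Preliminaries}

The input is a simple graph $G=(V,E)$ with $n$ vertices. As in \cite{SB}, $n$ and $\Delta$ are known. We write $e_H(A)$ for the number of edges of $H$ inside $A$, and $e_H(v,A)$ for the number from $v$ to $A$.

\paragraph{The model:} The order of the edges is fixed before the algorithm draws its random bits and is the same in every pass. Each edge is printed once with its color. Space includes all scratch work and all stored random bits.

\paragraph{Parameters:} Let $L=\lceil\log_2 n\rceil$. We assume that $n$ is large and $\Delta\ge L^{200}$, since otherwise we can store $G$. An event holds {\em w.h.p.} if it fails with probability $n^{-\omega(1)}$, and we call such a probability {\em negligible}. Throughout,
$$s=L^2\Delta^\alpha,\qquad d=\lceil L^{15}s\rceil,\qquad j=L^{20},\qquad \gamma=L^{-3},\qquad \eps=L^{-7},\qquad \delta=L^{-9},\qquad \kappa=L^{-28}.$$
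Our space bound is $\Ot(nd)$. Besides the Chernoff, Hoeffding and McDiarmid inequalities, we use the following facts.

\begin{proposition}[matrix Azuma inequality \cite{Tropp}]\label{prop:azuma}
If $(Y_t)$ is a martingale of symmetric $n\times n$ matrices with $\|Y_{t+1}-Y_t\|\le b_t$, then $\Pr[\|Y_t-Y_0\|\ge\lambda]\le 2n\exp(-\lambda^2/(8\sum_i b_i^2))$.
\end{proposition}

\begin{proposition}[Nisan \cite{Nisan}]\label{prop:nisan}
For $S\ge\log R$, there is a generator that stretches $O(S\log R)$ bits to $R$ bits and fools read-once branching programs of width $2^S$ with error $2^{-S}$. It runs in polynomial time and $O(S\log R)$ space.
\end{proposition}

\begin{lemma}\label{lem:conc}
Let $(z_i)$ be a finite martingale in $[0,1]^V$. Suppose each step changes only coordinates in a set of size at most $\Lambda$ that is determined by the past. For $a\in[0,1]^V$, $|\lambda|\le1$ and any stopping time $i$,
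$$\E\exp\big(\lambda(a\cdot z_i-a\cdot z_0)/\Lambda\big)\le\exp(\lambda^2\,a\cdot z_0/\Lambda).$$
In particular, if $\Lambda=4$, $a\in[0,\kappa]^V$ and $a\cdot z_0\le2$, then w.h.p.\ $|a\cdot z_i-a\cdot z_0|\le L^{-13}/2$ for all $i$.
\end{lemma}
\begin{proof}
Let $F(z)=\prod_v(1+z_v(e^{\lambda a_v}-1))^{1/\Lambda}$. The geometric mean of $\Lambda$ positive affine functions is concave, so $F(z_i)$ is a supermartingale. Convexity of the exponential gives
$$\exp(\lambda\, a\cdot z/\Lambda)\le F(z)\le\exp((e^\lambda-1)\,a\cdot z/\Lambda).$$
The first claim follows from $e^\lambda-1\le\lambda+\lambda^2$. For the second, use $a/\kappa$ and $\lambda=\pm L^{-13}/8$.
\end{proof}

\section{Overview of Techniques}

\paragraph{Deciding where each vertex is matched:} Whenever the buffer of edges becomes dense, it contains a bipartite expander of minimum degree $d$. We record the degrees of this {\em piece} and discard its edges. Each vertex lies in at most $\Delta/d\le d$ pieces, so the record is small. After the pass we decide, for one color at a time, in which piece each vertex will use that color. Each piece must receive equally many vertices on its two sides. These decisions are too many to store, but they can be regenerated from a short seed.

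\paragraph{Recovering the matchings:} In the next pass the pieces reappear one by one. For each color we need a perfect matching on the vertices assigned to the current piece. The assignments are highly dependent. However, they come from a martingale that changes at most four vertices of a piece per step, and we prove that such a sample preserves expansion. We can continue until the degree of the uncolored graph is about $(\Delta/d)^2$. For $d\approx\Delta^{2/3}$ the rest fits in memory. For smaller $d$ we repeat.

\paragraph{Odd sets:} With $\Delta+1$ colors, a vertex of degree $\Delta$ can miss only one color. We call this its {\em spare}. An isolated odd set consumes a spare in every color, so $K_{\Delta+1}$ with $\Delta$ even can waste none. A preliminary pass finds the odd sets that are nearly this extreme, and we make every color cross each of them exactly once. We prove that all other odd sets have enough slack.

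\paragraph{Ending with a bipartite graph:} Applying Vizing's theorem to the remainder could cost another color, because most spares are gone by then. Instead we fix a bipartition and, at the very start, set aside polylogarithmically many matchings across it, together with the spares of the vertices they miss. We return these to the graph in small groups, and after each return we remove half of the degree. The returned spares keep odd sets from becoming obstacles. Each halving also removes about half of the edges that do not cross the bipartition, and no new ones are added. In the end K\H{o}nig's theorem applies.

\section{Bipartite Graphs: $\Delta$ Edge-Coloring in $p$ Passes}\label{sec:peel}

This section proves Theorem~\ref{thm:bip}. Its main tool, Lemma~\ref{lem:peel}, is stated for general graphs so that Section~\ref{sec:general} can reuse it.

\subsection{Basic Reductions}

A {\em $k$-regular system} $W$ consists of edges on $V$ and of {\em stubs}, which have only one endpoint, such that every vertex is incident to exactly $k$ of these elements. Each stub is either a {\em spare} or a {\em filler}. A {\em factor} is a set of elements covering every vertex exactly once. For $A\subseteq V$, let $\spa_W(A)$ be the number of spares at $A$, and let
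$$\capa_W(A)=k|A|-2e_W(A),\qquad c_W(A)=\capa_W(A)/k.$$
Thus $\capa_W(A)$ counts the elements {\em leaving} $A$, by which we mean the stubs at $A$ and the edges with exactly one end in $A$. We call $W$ {\em feasible} if $c_W(A)\ge1$ for every set $A$ of odd size. By Edmonds' matching polytope theorem \cite{Edmonds}, a feasible system has a random factor that contains each element with probability $1/k$.

\begin{definition}[pieces and sketches]
A {\em piece} is a simple bipartite graph of minimum degree at least $d$ whose normalized adjacency matrix has second eigenvalue at most $1-\gamma$. Partition the edges of $W$ into pieces and {\em explicit} edges. A {\em port} is a pair $(v,H)$ with $v$ a vertex of the piece $H$. The {\em sketch} records the two sides of each piece and a vector $\mu$ with the following coordinates: $1$ for each explicit edge, $\deg_H(v)$ for each port, and the number of stubs for each vertex and kind of stub.
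\end{definition}

The next lemma is standard and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:piece}
In a simple graph of minimum degree at least $16d$, a piece can be found deterministically in polynomial time and near-linear space.
\end{lemma}

To sketch a stream, we add its edges to a buffer. While the buffer has a subgraph of minimum degree at least $16d$, we remove a piece and record its ports. Afterwards each set $A$ spans at most $16d|A|$ buffered edges. The edges left at the end become explicit. There are at most $n\Delta/d\le nd$ ports, so the sketch has size $\Ot(nd)$. Another pass regenerates the same pieces, one at a time.

\paragraph{Peeling:} We start with a system of degree at most $\Delta$. Each {\em step} removes a factor and gives its edges a new color. For Section~\ref{sec:general} we allow two further features.
\begin{itemize}
\item At up to $10L$ prescribed times, a $j$-regular system held in memory is added, with its edges explicit. The degree must stay in $[j,\Delta]$, and no degree above $d$ may occur at more than two steps.
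\item Some disjoint odd sets may be declared {\em tight}. Each must have $c(S)=1$ in the initial system and in every added system, and the edges leaving it must be explicit.
\end{itemize}
A {\em round} that starts at degree $k>d$ lasts until the degree drops to $r=\max\{d,\lfloor(k/s)^2\rfloor\}$. Between rounds we sketch what remains of the pieces, and explicit edges stay explicit. Once the degree reaches $d$, the system fits in memory, and any further steps form a last round without pieces. A {\em segment} is a maximal run of steps within a round with no addition between them. There are $O(L)$ segments.

\begin{lemma}\label{lem:peel}
Given a sketch of size $\Ot(nd)$, a round can be executed in one pass over its pieces, in polynomial time and $\Ot(nd)$ space. It streams out the colored edges and the remaining edges, and it can be repeated with identical results. Tight sets keep $c(S)=1$.

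W.h.p.\ the round halts early only if the current system is infeasible. Moreover, each of the following holds w.h.p.\ whenever a segment starts at a $k$-regular system $W$ and reaches a $k'$-regular system $W'$. Here $v,U,S$ are fixed before the round.
\begin{enumerate}
\item[(1)] $|c_{W'}(A)-c_W(A)|\le\eps|A|$ for all $A\subseteq V$ simultaneously.
\item[(2)] $|e_{W'}(v,U)/k'-e_W(v,U)/k|\le\eps$.
\item[(3)] $|\spa_{W'}(U)/k'-\spa_W(U)/k|\le\eps\max\{1,\spa_W(U)/k\}$.
\item[(4)] $|c_{W'}(S)-c_W(S)|\le\eps\max\{1,c_W(S)\}$, provided the edges inside $S$ are exactly the edges of at most $k'/L^{18}$ pieces.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Add fillers to make $G$ a $\Delta$-regular system. A system whose edges form a bipartite graph is feasible, since an odd set $A$ spans at most $k(|A|-1)/2$ edges. So w.h.p.\ peeling does not halt early. After $i$ rounds the degree is at most $\max\{d,s^2(\Delta/s^2)^{2^i}\}$. By the choice of $\alpha$, this equals $d$ for $i=p-1$.

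The first pass sketches $G$. Pass $i+1$ runs rounds $1,\dots,i$ as a pipeline and sketches their output. Pass $p$ instead prints the colors and stores the remainder, which we color with $d$ new colors by K\H{o}nig's theorem. The total is $(\Delta-d)+d$ colors.
\end{proof}

We now prove Lemma~\ref{lem:peel}. Until Section~\ref{sec:space} we assume truly random choices.

\subsection{Sampling a Pattern}

A {\em pattern} is a $0/1$ vector $y\le\mu$ that covers every vertex exactly once and uses equally many ports on the two sides of each piece. Every factor gives a pattern. Pieces are connected, so each lies inside or outside any given tight set. Hence a pattern uses an odd number of elements leaving a tight set. We call the pattern {\em thrifty} if this number is $1$ for every tight set.

\begin{claim}\label{cl:exchange}
For thrifty patterns $y,z$, we can write $z-y=\sum_i h_i$ with disjoint supports, so that $y$ plus any subsum is a thrifty pattern. Each $h_i$ involves at most two stubs and at most four ports of each piece.
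\end{claim}
\begin{proof}
Give each port in the support of $z-y$ the sign of its entry, reversed on the right side of its piece. The signs in a piece sum to zero, so we can pair its positive ports with its negative ports. Link two coordinates of the support if they are paired or cover the same vertex. The links form paths and cycles, and stubs can only be ends of paths.

If a component has three pairs from one piece, it traverses two of them in the same direction, say from positive to negative. Exchanging partners between these two pairs splits the component. Repeat this while possible, and let the $h_i$ be the restrictions of $z-y$ to the components.

Adding a subsum to $y$ preserves both the covering and the balance conditions. The patterns given by two complementary subsums add up to $y+z$. Each uses at least one element leaving each tight set, so both are thrifty.
\end{proof}

\begin{lemma}\label{lem:sample}
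There is a polynomial-time, $\Ot(nd)$-space procedure that, given the sketch, either halts or returns a thrifty pattern. It halts only if the system is infeasible. The pattern is the last term of a martingale $x_0,x_1,\dots$ of polynomial length in the convex hull of the patterns, with $x_0=(1\pm n^{-9})\mu/k$ in every coordinate. Each increment is a multiple of a $\{0,\pm1\}$ vector that is determined by the past and involves at most two stubs and at most four ports of each piece.
\end{lemma}
\begin{proof}
Maximizing a linear function over patterns is a weighted matching problem on $V$. Two vertices may be matched by an explicit edge or by opposite ports of a piece, and an unmatched vertex takes a stub. Large penalties handle vertices without stubs and enforce thriftiness when that is possible. We solve the problem with Edmonds' algorithm \cite{Edmonds}, computing weights on demand. It stores only the matching, the blossoms, the dual variables and a search forest, which take $\Ot(n)$ space.

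Put $x=\mu/k$ and $q=n^{24}$. Following the usual proof of the approximate Carath\'eodory theorem, let $y_{i+1}$ be a thrifty pattern maximizing the inner product with $u_i=\sum_{a\le i}(x-y_a)$. If the system is feasible, the random factor given by Edmonds' theorem leaves each tight set once on average, and hence always exactly once. So $x$ is a convex combination of thrifty patterns. Therefore $(x-y_{i+1})\cdot u_i\le0$, which gives $\|u_q\|^2=O(qn^2)$. Thus $x_0=\frac1q\sum_{i\le q} y_i$ has the required accuracy. If the computation finds no thrifty pattern or misses this accuracy, we halt.

Now generate the $y_i$ again and merge them, starting with $y=y_1$. When $z=y_i$ arrives, the current point is $\frac1q((i-1)y+z+\sum_{a>i}y_a)$. Decompose $z-y$ by Claim~\ref{cl:exchange}. For each part $h$ in turn, add $h$ to $y$ with probability $1/i$, and otherwise subtract $h$ from $z$. The current point moves by a mean-zero multiple of $h$, and at the end $y=z$. Return $y$ after the last merge.
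\end{proof}

\subsection{Turning a Pattern into a Matching}

For a matrix $w$, let $w(P,Q)$ be the sum of its entries between the index sets $P$ and $Q$.

\begin{claim}\label{cl:flow}
Let $w$ be a nonnegative $N\times N$ matrix with row and column sums $1\pm a$, and let $b\ge2a>0$. Suppose $w(P,Q)\le(1-b)|P|$ whenever $P,Q$ are on opposite sides and $|Q|<\min\{|P|,N/2\}$. Then some doubly stochastic matrix is entrywise at most $(1+4a/b)w$.
\end{claim}
\begin{proof}
By max-flow min-cut, it suffices to show $(1+4a/b)\,w(P,R)\ge|P|+|R|-N$ for all $P,R$ on opposite sides. We may assume that $|P|\le|R|$ and that the right-hand side is positive. The complement $Q$ of $R$ then satisfies $|Q|<\min\{|P|,N/2\}$. The row and column sums give $w(P,R)\ge|P|-|Q|-2a|P|$, and the hypothesis gives $w(P,R)\ge b|P|/2$. Add $4a/b$ times the second inequality to the first.
\end{proof}

Let $H$ be what remains of a piece at a step of degree $k$. Write $d_v$ for its degrees and $A_H$ for its adjacency matrix. Call $H$ {\em healthy} if its second normalized eigenvalue is at most $1-\gamma/2$ and $k/d_v^2\le\kappa$ for all its vertices. Let $T$ be the set of its vertices whose ports are used by the sampled pattern.

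\begin{lemma}\label{lem:lift}
If $H$ is healthy, we can w.h.p.\ find a random perfect matching of $H[T]$ in polynomial time and near-linear space. Its adjacency matrix $P$, taken to be zero on failure, satisfies
$$\sum_v\big|\E P(u,v)-A_H(u,v)/k\big|=O(\delta d_u/k)\qquad\text{for every }u.$$
\end{lemma}
\begin{proof}
Restrict the martingale of Lemma~\ref{lem:sample} to the ports of $H$. It starts at $(1\pm n^{-9})\theta$, where $\theta_v=d_v/k$, and it ends at the indicator of $T$. Put $w_{uv}=k/(d_ud_v)$ on edges and $w_{uv}=0$ elsewhere. Consider the linear functions
\begin{equation}\label{eq:linear}
\sum_v w_{uv}x_v\quad(u\in V(H)),\qquad\qquad \frac{k}{|E(H)|}\sum_{v\in Y}x_v\quad(Y\text{ a side of }H).
\end{equation}
They all equal $1$ at $\theta$. Their coefficients are at most $\kappa$, because a simple bipartite graph has at least $\min_v d_v^2$ edges. By Lemma~\ref{lem:conc}, w.h.p.\ they stay within $1\pm L^{-13}$ throughout the martingale.

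\paragraph{The sample expands:} Define a symmetric matrix by $Z_{uv}=w_{uv}-k/|E(H)|$ for $u,v$ on opposite sides, and $Z_{uv}=0$ otherwise. Then $|Z_{uv}|\le\kappa$. The matrix $(\sqrt{\theta_u\theta_v}Z_{uv})$ is the normalized adjacency matrix of $H$ with the eigenvalues $\pm1$ removed, so its norm is at most $1-\gamma/2$. We claim that w.h.p.
\begin{equation}\label{eq:norm}
\|Z[T,T]\|\le1-\gamma/4.
\end{equation}
Let $\zeta=\gamma/8$, $\ell=2L^5$ and $g(t)=t+\zeta t(1-t)$. Define
$$D_x=\operatorname{diag}(g(x_v)),\qquad M=D_x^{1/2}ZD_x^{1/2},\qquad \Phi(x)=\operatorname{tr}M^\ell=\operatorname{tr}(D_xZ)^\ell\ge0.$$
Initially $\|M\|\le1-\gamma/3$, and finally $M$ is $Z[T,T]$ padded with zeros. The concavity of $g$ will pay for the fluctuations of $\Phi$.

Stop the martingale if a function in \eqref{eq:linear} exceeds $2$. Consider a step before this time, in direction $h$, and let $I$ be the support of $h$. Since $|I|\le4$, the functions in \eqref{eq:linear} are at most $3$ on the whole line segment between the possible outcomes. At a point $x$ of that line segment, put $b_u=D_x^{1/2}Z\mathbf e_u$, where $\mathbf e_u$ is a standard basis vector. Then
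$$\|b_u\|^2\le2\kappa\sum_v x_v|Z_{uv}|\le12\kappa.$$
Let $R_a=Z(D_xZ)^a$ and $\nu_a=\sum_{u\in I}b_u^{\top}|M|^ab_u$. For $a\ge1$ we have $R_a(u,v)=b_u^\top M^{a-1}b_v$. The second derivative of $\Phi$ in direction $h$ is
$$\Phi''=-2\zeta\ell\,\nu_{\ell-2}+\ell\sum_{a=0}^{\ell-2}\sum_{u,v\in I}g'(x_u)g'(x_v)h_uh_v\,R_a(u,v)R_{\ell-2-a}(u,v).$$
For $u,v\in I$ we have $|R_0(u,v)|\le\kappa$, and Cauchy--Schwarz gives $|R_a(u,v)|\le\nu_{a-1}$ for $a\ge1$. The $\nu_a$ are the moments of a measure on $[0,\infty)$ of mass $\nu_0\le48\kappa$, so $\nu_a\nu_{a'}\le\nu_0\nu_{a+a'}$. Hence each product $R_a(u,v)R_{\ell-2-a}(u,v)$ has absolute value $O(\kappa)(\nu_{\ell-4}+\nu_{\ell-3})$. For $t\ge0$, both $t^{\ell-4}$ and $t^{\ell-3}$ are at most $4t^{\ell-2}+2^{4-\ell}$. Therefore
$$\Phi''\le-2\zeta\ell\,\nu_{\ell-2}+O(\ell^2\kappa)(\nu_{\ell-2}+2^{-\ell})\le2^{-\ell},$$
since $\ell\kappa=o(\zeta)$ and $\ell^2\kappa=o(1)$. So each step increases $\E\Phi$ by at most $2^{-\ell}$, and the stopped martingale ends with $\E\Phi\le n^{O(1)}(1-\gamma/3)^\ell$. Markov's inequality proves \eqref{eq:norm}.

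\paragraph{The matching:} The two sides of $T$ have the same size $N$, and on $T$ the row and column sums of $w$ are $1\pm L^{-13}$. Take subsets $X,Y$ of opposite sides of $T$ with $|X|=aN$, $|Y|=bN$ and $b<\min\{a,1/2\}$. Apply \eqref{eq:norm} to their indicator vectors with the means subtracted. Since $b(1-a)\le a(1-b)$, we get
$$w(X,Y)\le(1-\gamma/4)N\sqrt{a(1-a)b(1-b)}+(1+3L^{-13})abN\le(1-\gamma/10)|X|.$$
By Claim~\ref{cl:flow}, $H[T]$ has a fractional perfect matching bounded by $(1+\delta/2)w$. Positive entries of $w$ are at least $1/n$. So a maximum flow computation finds a fractional perfect matching that is bounded by $(1+\delta)w$ and has entries in $n^{-2}\mathbb Z$. It is an average of $n^2$ perfect matchings, which can be extracted one at a time. We return a uniformly random one.

Fix $u$, and let $U=\{v:\E P(u,v)>1/k\}$. By Lemma~\ref{lem:conc}, w.h.p.\ $\sum_{v\in U\cap T}w_{uv}\le|U|/d_u+L^{-13}$. Since $\Pr[u\in T]=(1\pm n^{-9})\theta_u$, it follows that $\sum_{v\in U}\E P(u,v)\le|U|/k+O(\delta\theta_u)$. This bounds the positive deviations. The negative ones obey the same bound, because $\sum_v\E P(u,v)=(1\pm2n^{-9})\theta_u$.
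\end{proof}

\subsection{The Algorithm and Its Correctness}

\begin{tcolorbox}[colback=white]
\textbf{Algorithm 1:} One round of peeling. In step $t$:
\begin{enumerate}
\item Sample a pattern $y$ by Lemma~\ref{lem:sample} and replace $\mu$ by $\mu-y$.
\item Remove the explicit edges and the stubs used by $y$.
\item In each piece, remove a perfect matching on the ports used by $y$, by Lemma~\ref{lem:lift}.
\end{enumerate}
The edges removed in the step receive one new color.
\end{tcolorbox}

The patterns do not depend on the matchings chosen in the pieces. As long as those matchings are found, $\mu$ describes the current system. Let $k_t$ be the degree at step $t$, and let $\pi_t=\prod_{i<t}(1-1/k_i)$.

\begin{claim}\label{cl:track}
Let $F_{t+1}$ arise from a graph $F_t$ by removing a random matching with adjacency matrix $P_t$. Let $D$ be a diagonal matrix with entries at least $d_*$. Suppose that, conditionally on the past,
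$$\sum_v|\E P_t(u,v)-A_{F_t}(u,v)/k_t|=O(\delta\pi_tD_{uu}/k_t)\qquad\text{for all }u.$$
Suppose also that $\sum_t1/k_t=O(L)$ and $\sum_t(d_*\pi_t)^{-2}=O(L^{-18})$. Then w.h.p., for all $t$,
$$\big\|D^{-1/2}(A_{F_t}/\pi_t-A_{F_0})D^{-1/2}\big\|=O(L^{-8}).$$
The same bound holds for the diagonal degree matrices, and the process may be stopped at any stopping time.
\end{claim}
\begin{proof}
The increment of the matrix inside the norm is $\pi_{t+1}^{-1}D^{-1/2}(A_{F_t}/k_t-P_t)D^{-1/2}$. The hypothesis on absolute row sums bounds the norm of its conditional mean by $O(\delta/k_t)$. These bounds sum to $O(L^{-8})$. The centered increment has norm at most $2/(d_*\pi_{t+1})$, so Proposition~\ref{prop:azuma} applies. For degrees, replace $P_t$ by the diagonal indicator matrix of the matched vertices.
\end{proof}

Fix a piece $H$ and its initial degree matrix $D$. In a round with pieces, $k_t>r\ge d$. Our assumptions on additions then give
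$$\frac{k_t}{2k_0}\le\pi_t\le \frac{k_t}{k_0},\qquad\sum_t\frac1{k_t}=O(L),\qquad\sum_t\frac1{(d\pi_t)^{2}}=O\Big(\frac{k_0^2}{d^2r}\Big)=O(L^{-30}).$$
Stop when a matching is not found, or $H_t$ is not healthy, or some degree exceeds $2\pi_tD_{uu}$. Up to that time, Lemma~\ref{lem:lift} lets us apply Claim~\ref{cl:track} with $d_*=d$ to $H$ and to any fixed subgraph of $H$. So w.h.p., even at the stopping time, the degrees are $(1\pm O(L^{-8}))\pi_tD_{uu}$ and the normalized adjacency matrix has changed by $O(L^{-8})$ in norm. Also $k_t/\deg_{H_t}(u)^2=O(k_0^2/(d^2r))\le\kappa$. Thus $H_t$ is still healthy and its degrees are in range. The only remaining reason to stop is a failure in Lemma~\ref{lem:lift}, which has negligible probability. Hence w.h.p.\ all matchings are found, and by Lemma~\ref{lem:sample} the round halts early only at an infeasible system.

\paragraph{Properties (1) and (2):} Within a segment, $\pi_t/k_t$ is constant and at most $1/k_0$. So $e_{H_t}(A)/k_t$ changes by $O(L^{-8})\sum_{v\in A}\deg_H(v)/k_0$. Summing over pieces gives $O(L^{-8})|A|$. For the explicit edges, apply Claim~\ref{cl:track} from the start of the segment with $D=kI$ and $d_*=k$. Its hypotheses follow from Lemma~\ref{lem:sample} and $k_t\ge j$. This proves (1). The same argument for the degree of $v$ in the subgraph of edges from $v$ to $U$ proves (2).

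\paragraph{Properties (3) and (4):} Let $f_t$ be the number of elements in question and let $M_t=f_t/k_t$. In the martingale of Lemma~\ref{lem:sample}, let $z_v$ be the mass at $v\in U$, respectively $v\in S$, on the coordinates being counted. For (3), an increment changes at most $\Lambda=2$ of the $z_v$. For (4), $1-z_v$ is the mass on ports of pieces inside $S$, so we can take $\Lambda\le4k'/L^{18}$. In both cases $\Lambda\le k'/L^{17}$.

If step $t$ removes $b$ of the elements, then $M_{t+1}-M_t=(M_t-b)/(k_t-1)$ and $\E b=(1\pm n^{-9})M_t$. Let $M^*$ be the maximum of $1$ and the value of $M_t$ at the start of the segment, and stop if $M_t>2M^*$. The total drift is $o(\eps M^*)$. By Lemma~\ref{lem:conc}, the sum $Y$ of the centered increments satisfies
$$\E e^{\lambda Y}\le\exp\big(O(\lambda^2\Lambda M^*/k')\big)\qquad\text{for }|\lambda|\le k'/\Lambda.$$
Take $\lambda$ to be a small constant times $\pm\eps k'/\Lambda$. Then $\Pr[|Y|>\eps M^*/2]\le2\exp(-\Omega(\eps^2k'/\Lambda))$, which is negligible.

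\subsection{Space Complexity}\label{sec:space}

We run Algorithm~1 one piece at a time. When a piece appears in the pass, we regenerate all patterns of the round from the initial sketch, remove the corresponding matchings, and stream out the result. One more regeneration handles the explicit edges. Apart from random bits, this takes $\Ot(nd)$ space.

Each random choice can be simulated with $L^2$ fair bits, with negligible error and without ever producing an invalid pattern. Arrange the bits by step: first those for the pattern, then a block that every piece uses to choose its matching. The analysis did not need independence between pieces. Each event used in it concerns only the sketch and at most one piece. It is therefore decided by a branching program with $\Ot(nd)$ bits of memory that reads the random string once.

As in \cite{Indyk}, we replace the string by the output of Proposition~\ref{prop:nisan} and store the seed of $\Ot(nd)$ bits. The probability of each of these polynomially many events changes negligibly. Different rounds use independent seeds. This completes the proof of Lemma~\ref{lem:peel}.

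\section{General Graphs: $(\Delta+1)$ Edge-Coloring in $p+1$ Passes}\label{sec:general}

We now prove Theorem~\ref{thm:main}. Put
$$K=\Delta+1,\qquad\sigma=L^{-3},\qquad\rho=\sigma/j=L^{-23},\qquad\eta=L^{-30},\qquad J=L^{80},\qquad\beta=2J/\Delta.$$
Give each vertex $v$ one spare and $\Delta-\deg_G(v)$ fillers. This makes $G$ a $K$-regular system.

\subsection{Near-Cliques and the Bipartition}\label{sec:cliques}

A set $S$ is a {\em near-clique} if $|S|\le1.01\Delta$, each vertex of $S$ has at least $0.99\Delta$ neighbors in $S$, and each other vertex has at most $0.01\Delta$ neighbors in $S$.

\begin{claim}\label{cl:detect}
In one pass and $\Ot(n)$ space, we can w.h.p.\ find a family $\mathcal S$ of disjoint odd sets that includes every odd near-clique. Each $S\in\mathcal S$ has $|S|\le1.01\Delta$, and $G[S]$ has minimum degree at least $0.98\Delta$.
\end{claim}
\begin{proof}
Take two independent vertex samples at rate $L^2/\Delta$ and store their incident edges. The first sample estimates the number of common neighbors of each pair within $0.001\Delta$. Join the pairs with estimate at least $\Delta/2$. Two vertices of a near-clique have at least $0.97\Delta$ common neighbors, while a vertex inside it and a vertex outside it have at most $0.02\Delta$. So every near-clique is a component of the resulting graph. Keep the odd components of size at most $1.01\Delta$ in which all inner degrees, as estimated by the second sample, are at least $0.985\Delta$.
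\end{proof}

Declare $S\in\mathcal S$ {\em tight} if $\capa_G(S)\le(1+1/L)K$. In that case, fewer than $|S|$ of the elements leaving $S$ are not spares. So some vertex has $\Delta$ neighbors in $S$, and $|S|\ge K$. Consequently $|S|\le(1+1/L)K$, and at most $K/L$ of the elements leaving $S$ are not spares.

Split each tight set as $S=S^+\cup S^-$ with $|S^+|=|S^-|+1$, so that $S^+$ contains all endpoints in $S$ of edges leaving $S$. Since $|S|$ is odd, $\capa_G(S)-K$ is even. Choose $(\capa_G(S)-K)/2$ disjoint pairs in $S^-$, and replace the two spares of each pair by a {\em dummy} edge. Dummy edges are always explicit and are never printed. The resulting $K$-regular system $G^+$ has $c(S)=1$ for every tight set.

Vertices outside the tight sets are {\em ordinary}, and so are sets of such vertices. For an ordinary vertex $v$, let $b_v$ be its number of edges to tight sets. A tight set is {\em heavy} for $v$ if it receives more than $\eta\Delta$ of them.

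We split $V$ into two sides. For each tight set independently, put $S^+$ on a random side and $S^-$ on the other. Put each ordinary vertex on the side that makes the majority of its edges to heavy sets {\em cross} between the sides. Ties, including the case of no such edges, are broken by a fair coin. Let $\Gamma$ be the graph of crossing edges between ordinary vertices, and let $\Gamma(v)$ be the neighborhood of $v$ in it.

\begin{claim}\label{cl:sides}
W.h.p.\ every ordinary $v$ has $\deg_\Gamma(v)=(\deg_G(v)-b_v)/2\pm\eta\Delta$. If $b_v>\rho\Delta/20$, then at least $b_v/5$ of its edges to tight sets cross.
\end{claim}
\begin{proof}
By symmetry, each ordinary vertex is on the left with probability $1/2$. A vertex has at most $1/\eta$ heavy sets, and a set is heavy for at most $1/\eta$ vertices. So for the number of ordinary neighbors of $v$ on the left, the squared influences of the coins sum to $O(\Delta/\eta^2)$. McDiarmid's inequality gives the first statement.

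If at least half of the $b_v$ edges go to heavy sets, the majority rule gives the second statement. Otherwise, condition on the side of $v$. The sets that are not heavy for $v$ are still oriented independently, and each receives at most $\eta\Delta=O(b_v/L^7)$ edges. The Chernoff bound applies.
\end{proof}

\subsection{Setting Factors Aside}

For an ordinary set $A$, put $\leak(A)=|A|-4e_\Gamma(A)/\Delta$. By Claim~\ref{cl:sides}, $\leak(A)\ge-2\eta|A|$.

\begin{definition}
A $k$-regular subsystem $W$ of $G^+$ is {\em $\xi$-good} if:
\begin{enumerate}
\item[(G1)] every tight set $S$ has $c_W(S)=1$ and $\spa_W(S)\ge(0.95-\xi)k$;
\item[(G2)] $c_W(A)\ge(0.4-\xi)|A|$ whenever $A$ lies in a tight set $S$ and $|A|\le|S|/2$;
\item[(G3)] $c_W(A)\ge\leak(A)/2-\xi|A|$ for every ordinary set $A$.
\end{enumerate}
\end{definition}

A union of disjoint $\xi$-good systems is $\xi$-good. While reading the stream, we independently give each edge at most one {\em label} from $\{1,\dots,10Lj\}$, each label with probability $\beta$, and we store the labeled edges.

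\begin{lemma}\label{lem:bank}
From the stubs and the labeled crossing edges, we can w.h.p.\ construct disjoint $j$-regular systems $B_1,\dots,B_{10L}$ in polynomial time and $\Ot(n)$ space such that, with $W_0=G^+-\bigcup_iB_i$:
\begin{enumerate}
\item[(a)] $W_0$ and all the $B_i$ are $\eps$-good.
\item[(b)] For every ordinary $v$ and every $i$,
$$\spa_{B_i}(\Gamma(v))\ge0.4\sigma\deg_\Gamma(v)-\eps\Delta,\qquad \spa_{W_0}(\Gamma(v))\ge(1-10L\sigma)\deg_\Gamma(v)-\eps\Delta.$$
\item[(c)] $c_{W_0}(S)\ge1+1/(2L)$ for every $S\in\mathcal S$ that is not tight.
\end{enumerate}
\end{lemma}
\begin{proof}
We build one factor for each label $a$ and group the factors $j$ at a time. Let $E_a$ be the set of crossing edges with label $a$. Independently put each ordinary vertex in at most one of the sets $I_a$, each with probability $\rho$. By the Chernoff bound, w.h.p.\ the counts of labeled edges at a vertex or leaving a tight set used below are within $L\sqrt J$ of their means. Similarly, the counts of vertices of $I_a$ in a neighborhood or in a member of $\mathcal S$ are within $L\sqrt\Delta$ of their means. We also have
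\begin{equation}\label{eq:sparse}
e_{E_a}(A)\le\beta\cdot(\text{number of crossing edges inside }A)+\rho J|A|\qquad\text{for all }A,
\end{equation}
since a given $A$ fails with probability $\exp(-\Omega(\rho^2J|A|))$. Condition on these events.

\paragraph{Outside the tight sets:} Call an ordinary vertex {\em needy} if it is not in $I_a$ and has fewer than $\sqrt\Delta$ fillers. Give weight $(1+\rho/2)/J$ to each edge of $E_a\cap\Gamma$ that avoids $I_a$. The total weight at an ordinary $v\notin I_a$ is
$$(1-\rho/2)(\deg_G(v)-b_v)/\Delta\pm o(\rho)<1.$$
A needy vertex therefore lacks at most $\rho/2+b_v/\Delta+o(\rho)$. We raise its weight to exactly $1$ as follows.
\begin{itemize}
\item If $b_v\le\rho\Delta/20$, spread the deficit evenly over its $(1\pm o(1))\rho J$ edges of $E_a$ to $I_a$. Each gets at most $0.57/J$.
\item Otherwise the deficit is at most $12b_v/\Delta$. Spread it evenly over its edges of $E_a$ to tight sets. By Claim~\ref{cl:sides} there are at least $Jb_v/(3\Delta)$ of them, so each gets at most $36/J$.
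\end{itemize}
Contract each tight set to one vertex on the side of $S^+$. Such a vertex has weight $O(1/L)$, and each vertex of $I_a$ has weight at most $0.6$. We thus have a fractional matching in a bipartite graph. Draw a matching with these marginals, for instance by dependent rounding \cite{GKPS}. It covers all needy vertices. An uncovered vertex of $I_a$ takes its spare. Any other uncovered ordinary vertex takes an unused filler, which exists because $10Lj<\sqrt\Delta$.

\paragraph{Inside a tight set $S$:} The matching covers at most one vertex $v$ of $S$, and this vertex is in $S^+$. If it covers none, let $v$ be the $a$-th vertex of $S^+$ and use its spare. The two sides of $S-v$ have equal size $(1/2+o(1))\Delta$, and the degrees in $E_a[S-v]$ are $(1\pm o(1))J$. By \eqref{eq:sparse}, the weights $1/J$ on these edges satisfy Claim~\ref{cl:flow} with $b=0.4$. So we can draw a perfect matching of $E_a[S-v]$ with marginals at most $1.1/J$. This completes the factor, and exactly one of its elements leaves $S$.

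\paragraph{Proof of (a):} The factors are drawn independently. Each uses a spare at a given tight set with probability $1-O(1/L)$, so (G1) holds for $B_i$ w.h.p. By Proposition~\ref{prop:azuma}, w.h.p.\ $c_{B_i}(A)$ is within $L|A|/\sqrt j=o(\eps)|A|$ of its mean for all $A$. For $A$ as in (G2), inequality \eqref{eq:sparse} shows that the mean is at least $|A|-1.1|A|^2/\Delta-O(\rho)|A|\ge0.44|A|$. For ordinary $A$, the mean is at least $\leak(A)-O(\rho)|A|$, because all weights in $\Gamma$ are at most $(1+\rho)/J$. This gives (G2) and (G3) for $B_i$.

In $G^+$, a tight set has at least $(1-1/L)K$ spares, and a set as in (G2) has $c(A)\ge|A|-|A|^2/K\ge0.49|A|$. If $t$ elements at a vertex $v$ leave an ordinary set $A\ni v$, then Claim~\ref{cl:sides} gives $e_\Gamma(v,A)\ge K/2-t-\eta\Delta$. Summing over $v$ yields $\leak(A)\le2\capa_{G^+}(A)/\Delta+2\eta|A|$. Removing $10Lj$ factors changes $c(A)$ by $o(\eps)|A|$. Hence $W_0$ is $\eps$-good.

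\paragraph{Proof of (b) and (c):} Factor $a$ uses the spare of each vertex of $I_a$ with probability at least $0.4$, and it uses at most $\rho\Delta$ spares in $\Gamma(v)$. Hoeffding's inequality over the $j$ factors of $B_i$ gives the first part of (b). The second part holds because ordinary vertices outside $\bigcup_aI_a$ keep their spares.

A set $S$ as in (c) loses $O(L\sigma\Delta)$ spares, at most a $10Lj/\sqrt\Delta$ fraction of its fillers, and w.h.p.\ at most $O(Lj\beta)\capa_G(S)$ leaving edges. Each loss is $o(1/L)\capa_G(S)$, and $\capa_G(S)>(1+1/L)K$.
\end{proof}

\subsection{The Algorithm}

To apply property (4) of Lemma~\ref{lem:peel}, the first sketch must have no explicit edges inside the non-tight members of $\mathcal S$.

\begin{claim}\label{cl:sketch}
In the second pass, with $\Ot(nd)$ space and failure probability $O(n^{-8})$, we can construct the $B_i$ and a sketch of $W_0$ with the following properties. All edges leaving tight sets are explicit. The non-dummy edges inside each $S\in\mathcal S$ are exactly the edges of $O(\Delta/L^{34})$ pieces.
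\end{claim}
\begin{proof}
Count all degrees and all values $e_G(S)$. For each $S\in\mathcal S$, store the first $K$ edges leaving it. Store the labeled edges as well. This is all the information needed for Section~\ref{sec:cliques} and Lemma~\ref{lem:bank}.

Before the pass, choose $10L$ random splits of each $S\in\mathcal S$. With probability $1-O(n^{-8})$, all parts have size at least $0.49|S|$ and each pair in $S$ is separated by some split. An edge inside $S$ receives, instead of a label, the {\em mark} $i\le10L$ with probability $10d/\Delta$ for each $i$. Marked edges are also stored. Edges that are not stored go to one of two buffers, according to whether they lie inside a member of $\mathcal S$. Pieces are connected and have at least $d^2$ edges. So every piece from the inner buffer lies inside one $S$, and each $S$ contains $O(\Delta^2/d^2)=O(\Delta/L^{34})$ of them.

At the end of the pass, remove the $B_i$ and consider the edges of $G[S]$ still in memory. Every set $A$ spans $O(dL)|A|$ of them. Distribute them among bipartite graphs $H_1,\dots,H_{10L}$, one for each split, placing in $H_i$ all edges with mark $i$ that are separated by split $i$. We show that each $H_i$ is a piece.

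Let $A\subseteq S$ with $1\le|A|\le|S|/2$. Each vertex of $S$ has at most $0.03\Delta$ non-neighbors in $S$. So the number of edges of $G[S]$ that leave $A$ and are separated by split $i$ is at least
$$|A|\,(0.49|S|-|A|/2-0.03\Delta)\ge0.2\Delta|A|.$$
By the Chernoff bound and a union bound over $A$, w.h.p.\ at least $d|A|$ of them have mark $i$. Hence $H_i$ has minimum degree at least $d$ and conductance $\Omega(1/L)$. By Cheeger's inequality its spectral gap is $\Omega(L^{-2})\ge\gamma$. We keep these pieces in memory, and all other edges in memory become explicit.
\end{proof}

\begin{tcolorbox}[colback=white]
\textbf{Algorithm 2:} $(\Delta+1)$ edge coloring.
\begin{enumerate}
\item In the first pass, find $\mathcal S$ (Claim~\ref{cl:detect}).
\item In the second pass, construct $B_1,\dots,B_{10L}$ and sketch $W_0$ (Claim~\ref{cl:sketch}).
\item {\em Phase $0$:} peel $W_0$ down to degree $\lfloor\sigma\Delta/100\rfloor$.
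\item {\em Phase $i=1,\dots,10L$:} if the current degree is $k$, add $B_i$ and peel down to degree $\lceil(k+j)/2\rceil$.
\item Color the remaining edges of $G$ by K\H{o}nig's theorem.
\end{enumerate}
\end{tcolorbox}

From one phase to the next, $k-j$ is halved and rounded up. So the schedule meets the assumptions of Section~\ref{sec:peel}. As in the proof of Theorem~\ref{thm:bip}, peeling takes $p-1$ further passes and $\Ot(nd)$ space, and colors are printed only in the last pass. The first round ends at degree at most $\Delta/L^4$. Hence phase $0$ is a single segment of that round.

\subsection{Correctness and the Number of Colors}

\begin{lemma}\label{lem:feasible}
Suppose the first two passes succeed. Then w.h.p.\ every system reached by Algorithm~2 is feasible.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:peel} and~\ref{lem:feasible}, w.h.p.\ peeling never halts early. After phase $L$ the degree is at most $j+1$, so all edges are explicit. From then on we use fresh random bits, and a step of degree $k$ removes any given edge with probability at least $(1-2n^{-9})/k$. An edge therefore survives each later phase with probability at most $0.51$.

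All edges of the $B_i$ cross the bipartition. So the probability that some non-crossing edge survives to the end is at most $n^2(0.51)^{9L}\le n^{-6}$. If none does, the remaining edges form a bipartite graph, and they need no more colors than the final degree.

Each step uses one color and lowers the degree by one. The total number of colors is therefore at most the degree of $W_0$ plus the degrees of all the $B_i$. This sum is $\Delta+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
Let $W$ be a system that is reached, let $k\ge j$ be its degree, and put $\xi=L^{-5}$. Lemma~\ref{lem:peel} applies to all steps up to $W$. There are $O(L)$ segments, so Lemma~\ref{lem:bank}(a) and properties (1) and (3) show that $W$ is $\xi$-good. Put $q=(1-10L\sigma)k/\Delta$ in phase $0$ and $q=\sigma/10$ in later phases. In a later phase the degree falls by at most a factor of two. So Lemma~\ref{lem:bank}(b) and property (3) give
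\begin{equation}\label{eq:spares}
\spa_W(\Gamma(v))\ge q\deg_\Gamma(v)-\xi\Delta\qquad\text{for every ordinary }v.
\end{equation}
In both cases $\xi=o(q)$.

\paragraph{Case 1: Ordinary sets.} We show that a nonempty ordinary set $A$ has $\capa_W(A)\ge0.9k$, and that $\capa_W(A)\ge k$ if $|A|$ is odd. Suppose $\capa_W(A)<k$. The edges inside $A$ form a simple graph, so $\capa_W(A)\ge|A|(k+1-|A|)$. Hence $|A|>k\ge j$.

Now (G3) gives $\leak(A)\le3\xi|A|$, that is, $e_\Gamma(A)\ge(1-3\xi)\Delta|A|/4$. Since $\Gamma$ is simple and bipartite, $|A|\ge(1-3\xi)\Delta$. Since its degrees are at most $(1/2+\eta)\Delta$, at most $2\xi\Delta|A|$ of its edges leave $A$. Summing \eqref{eq:spares} over $A$ gives
$$2q\,e_\Gamma(A)-\xi\Delta|A|\le(1/2+\eta)\Delta\,\spa_W(A)+2\xi\Delta|A|,$$
and therefore $\spa_W(A)\ge(1-o(1))q|A|$. After phase $0$ this exceeds $k$, because $k\le\sigma\Delta/50$. That contradicts $\capa_W(A)<k$.

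So we are in phase $0$, and $k>\capa_W(A)\ge\spa_W(A)\ge(1-o(1))k|A|/\Delta$. It follows that $\capa_W(A)\ge0.9k$, that $|A|=(1\pm o(1))\Delta$, and that only $o(k)$ edges of $W$ leave $A$ and only $o(k)$ fillers lie in $A$. Each vertex has at most one spare, so
\begin{equation}\label{eq:closed}
e_W(v,A)/k=\mathbf 1_A(v)\pm o(1)\qquad\text{for every }v\in V.
\end{equation}

We transfer \eqref{eq:closed} to $G$. Let $\varphi(v)=e_G(v,A)/\Delta$. Property (1) gives $\capa_G(A)=O(\eps\Delta^2)$. Hence $\sum_u|\varphi(u)-\mathbf 1_A(u)|=O(\eps\Delta)=o(k)$. For any $v$, sum property (2) over the sets $U=N_G(u)$ with $u\in A$, and divide by $\Delta$. Since $W_0$ and $G$ differ in only $O(Lj)$ edges at $v$, we get
$$\frac1k\sum_{vu\in W}\varphi(u)=\frac1\Delta\sum_{vu\in G}\varphi(u)\pm o(1).$$
Replacing $\varphi$ by $\mathbf 1_A$ changes each side by $o(1)$. So $\varphi(v)=e_W(v,A)/k\pm o(1)$, and by \eqref{eq:closed} the set $A$ is a near-clique.

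If $|A|$ is odd, then $A$ is a member of $\mathcal S$ that is not tight. Lemma~\ref{lem:bank}(c), Claim~\ref{cl:sketch} and property (4) now give $c_W(A)\ge(1-\eps)(1+1/(2L))>1$, a contradiction.

\paragraph{Case 2: Odd subsets of a tight set $S$.} If $A$ is a single vertex or $A=S$, then $\capa_W(A)=k$. If $3\le|A|\le|S|/2$, then (G2) gives $\capa_W(A)\ge k$. Otherwise let $A'=S\setminus A$, so that $2\le|A'|\le|S|/2$. By (G1), at most $0.1k+|A'|$ of the elements leaving $S$ are incident to $A'$. Applying (G2) to $A'$,
$$\capa_W(A)\ge k+\capa_W(A')-2(0.1k+|A'|)\ge k.$$

\paragraph{Case 3: All odd sets.} Attach all stubs to one extra vertex. Then $\capa_W$ becomes a cut function, so for any $A$ and $S$,
\begin{align*}
\capa_W(A\cap S)+\capa_W(A\cup S)&\le\capa_W(A)+\capa_W(S),\\
\capa_W(A\setminus S)+\capa_W(S\setminus A)&\le\capa_W(A)+\capa_W(S).
\end{align*}
Let $A$ be odd and let $S$ be tight. If $A\cap S$ is odd, replace $A$ by $A\cup S$. Otherwise $S\setminus A$ is odd, and we replace $A$ by $A\setminus S$. The new set is odd, and by Case 2 its capacity is no larger. So we may assume that $A$ consists of whole tight sets and an ordinary set $A'$.

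If $A$ contains no tight set, Case 1 applies. If it contains at least two, it has at least $1.8k$ spares by (G1). If it is a single tight set, its capacity is $k$. Finally, let $A=S\cup A'$ with $A'\ne\emptyset$. At most $0.1k$ edges join $S$ to $A'$, so Case 1 gives $\capa_W(A)\ge k+0.9k-0.2k\ge k$.
\end{proof}

\appendix
\section{Appendix: Finding a Piece}\label{app}

The following is the usual expander decomposition argument; see, for example, \cite{KVV}.

\begin{proof}[Proof of Lemma~\ref{lem:piece}]
Suppose the graph has $n'$ vertices. Greedily choose a bipartite subgraph with $m'\ge4dn'$ edges. Repeatedly delete a vertex of degree below $d$, or delete the edges of a cut of conductance $O(\sqrt\gamma)$ in a component. The algorithmic Cheeger inequality finds such a cut whenever the second normalized eigenvalue of the component exceeds $1-\gamma$. To do this deterministically in near-linear space, run the power method from each coordinate vector and try the sweep cuts.

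Vertex deletions remove fewer than $dn'\le m'/4$ edges. Charge each deleted cut to the side with fewer vertices, in proportion to their degrees. A vertex is charged at most $L$ times, so cuts remove $O(\sqrt\gamma Lm')=o(m')$ edges. Some component therefore survives, and it is a piece.
\end{proof}

\end{document}
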